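\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,upgreek,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\SG}{\mathfrak{S}}
\nc{\Z}{\mathbb{Z}}
\nc{\N}{\mathbb{N}}
\nc{\bfF}{\mathbf{F}}
\nc{\bfP}{\mathbf{P}}
\nc{\bfI}{\mathbf{I}}
\nc{\bfM}{\mathbf{M}}
\nc{\bfS}{\mathbf{S}}
\nc{\bbfP}{\overline{\mathbf{P}}}
\nc{\bal}{{\boldsymbol{\upalpha}}}
\nc{\calF}{\mathcal{F}}
\nc{\calV}{\mathcal{V}}
\nc{\Des}{\mathrm{Des}}
\nc{\Inv}{\mathrm{Inv}}
\nc{\Sep}{\mathrm{Sep}}
\nc{\supp}{\mathrm{supp}}
\nc{\Ext}{\mathrm{Ext}}
\nc{\Tor}{\mathrm{Tor}}
\nc{\Hom}{\mathrm{Hom}}
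\nc{\wt}{\mathrm{wt}}

\begin{document}
\title[Minimal projective resolutions of $0$-Hecke modules]{Minimal projective resolutions of weak Bruhat interval modules of $0$-Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be a finite Coxeter group and $\bfM_C$ the $0$-Hecke module attached to a convex subset $C$ of the weak order. These modules include all weak Bruhat interval modules, all poset modules, and the modules $\bfS^\sigma_{\alpha,E}$ arising from permuted composition tableaux.
First, we give combinatorial formulas for the first two terms of the minimal projective and injective resolutions of $\bfM_C$, and for the first three projective terms of $\bfS^\sigma_{\alpha,E}$.
Second, we construct an explicit free resolution of $\bfM_C$, which expresses every term of the minimal resolution as the homology of a complex with entries $0,\pm1$.
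Third, we compute this homology for simple modules, and so obtain the dimensions of all Ext groups between them.
Finally, we show that for poset modules the homology of any simplicial complex can occur, so that no formula for all terms can be independent of the field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The representation theory of the $0$-Hecke algebra $H$ of a finite Coxeter system $(W,S)$ goes back to Norton~\cite{Norton}, who indexed the simple modules $\bfF_K$ and their projective covers $\bfP_K$ by the subsets $K\subseteq S$.
In type $A$, the connection with quasisymmetric functions has produced many modules with bases of tableaux.
Examples are the modules $\calV_\alpha$, $X_\alpha$ and $\bfS^\sigma_{\alpha,E}$, which are related to the dual immaculate, extended Schur and quasisymmetric Schur functions.
Choi, Kim, Nam and Oh found the projective cover of every $\bfS^\sigma_{\alpha,E}$ and raised the problem of its projective presentation~\cite[Theorem 5.11 and Remark 5.13]{CKNO}.

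Let us recall the later developments.
Jung, Kim, Lee and Oh~\cite{JKLO} realized these modules as \emph{weak Bruhat interval modules}, which in type $A$ are special cases of the \emph{poset modules} of Duchamp, Hivert and Thibon~\cite{DHT}.
Projective covers and injective hulls have been found for several families: by Bardwell and Searles~\cite{BS} for modules built from descent classes in all finite types, by Kim, Lee and Oh~\cite{KLO} for regular Schur labeled skew shape posets, and by Choi, Nam and Oh~\cite{CNO} for further descent intervals.
Less is known about the next terms.
Minimal presentations of $\calV_\alpha$ were constructed in~\cite{CKNO2}.
For simple modules, $\Ext^1$ was computed in~\cite{DHT,Fayers}, and the higher Ext groups for $\SG_n$ with $n\le4$ in~\cite{DHT}.

The subject of this paper is the whole minimal projective resolution of the module $\bfM_C$, where $C$ is any convex subset of the weak order on any finite $W$.
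Its $k$th term is $\bigoplus_K\bfP_K^{\oplus\beta_{k,K}(\bfM_C)}$, where
\[
\beta_{k,K}(M):=\dim\Ext^k_H(M,\bfF_K).
\]

Our first goal is to count $\beta_{0,K}$ and $\beta_{1,K}$ for every $C$ (Theorems~\ref{thm:cover} and~\ref{thm:ext1}).
For instance, the projective cover of the module of an arbitrary interval $[u,v]$ is the sum of the $\bfP_K$ such that $\Des(u)\subseteq K$ and $\max(W_Ku)\le v$.
For $\bfS^\sigma_{\alpha,E}$ we obtain the minimal projective presentation, which settles the problem above, and also the following term (Corollary~\ref{cor:S}).

Our second goal is to treat all degrees.
We construct a free resolution of $\bfM_C$ on the set $C\times\N^S$, in which every nonzero entry of the differential is, up to sign, a product of elements $\pi_s$ and $1-\pi_s$.
It gives
\begin{equation}\label{eq:main}
\beta_{k,K}(\bfM_C)=\dim H_k(\calF(C,K)\otimes\Bbbk)\qquad(k\ge0)
\end{equation}
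for an explicit complex $\calF(C,K)$ with entries $0,\pm1$ (Theorem~\ref{thm:res} and Corollary~\ref{cor:betti}).
The cells are those of Bj\"orner--Ziegler~\cite{BZ}, which De Concini and Salvetti~\cite{DS} used to resolve the trivial module of $W$.
The coefficients are Yang--Baxter elements in the sense of~\cite{LLT,DHT}.
Nilpotent counterparts of the case $|C|=1$ appear in Benson's work on the nilCoxeter algebra~\cite{Benson} and in Koizumi's work on the magnitude homology of tope graphs~\cite{Koizumi}; see also~\cite{Liu}.

Our third goal is to decide when the homology in~\eqref{eq:main} can be replaced by a formula independent of the field.
For simple modules it can: the series $\sum_k\beta_{k,K}(\bfF_I)z^k$ is a rational function, given by a short recursion on the Coxeter graph (Theorem~\ref{thm:simple}).
For poset modules it cannot: the homology of any simplicial complex is a direct summand of the homology of some $\calF(C,K)$ (Theorem~\ref{thm:univ}).
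One case is left open. For general intervals we have no homology-free formula when $k\ge2$ (when $k\ge3$ for $\bfS^\sigma_{\alpha,E}$), and we do not know whether the answer can depend on the field.

Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:low} treats the low degrees, and Section~\ref{sec:res} constructs the free resolution.
Sections~\ref{sec:simple} and~\ref{sec:univ} apply it to simple modules and to poset modules.

\section{Preliminaries}\label{sec:pre}

Throughout, $(W,S)$ is a finite Coxeter system, $\Bbbk$ is a field and $\N=\{0,1,2,\ldots\}$.

\subsection{Roots and galleries}
We regard $S$ as the vertex set of the Coxeter graph, which is a forest.
For $J\subseteq S$, let $W_J$ be the parabolic subgroup and $w_J$ its longest element, and put $w_0=w_S$.
Let $V$ be the reflection representation, $\Phi^+$ the set of positive roots, $\gamma_s$ the simple roots, and $\Phi_J^+$ the set of positive roots of $W_J$.
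The support $\supp(\gamma)\subseteq S$ of a root is connected, and every nonempty connected subset is the support of a root.
Set
\begin{gather*}
\Inv(w)=\{\gamma\in\Phi^+\mid w\gamma<0\},\qquad \Sep(c,d)=\Inv(c)\mathbin{\triangle}\Inv(d),\\
\Des(w)=\{s\in S\mid\ell(sw)<\ell(w)\}.
\end{gather*}
The left weak order $\le$ is inclusion of inversion sets.
Each coset $W_Jw$ is an interval, whose extreme elements we call its \emph{bottom} and \emph{top}.
We identify $w$ with the chamber of $V$ on which all the roots $w^{-1}\gamma_s$ are positive.

A \emph{step} $w\to sw$ has \emph{type} $s$ and \emph{crosses} the unique root in $\Sep(w,sw)$.
It is \emph{upward} if $sw>w$ and \emph{downward} otherwise.
A \emph{gallery} is a sequence of consecutive steps, and it is \emph{minimal} if no root is crossed twice.
An element $b$ is \emph{between} $c$ and $d$ if $\Sep(c,b)\cap\Sep(b,d)=\emptyset$.

\subsection{The $0$-Hecke algebra and the modules $\bfM_C$}
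The algebra $H$ is generated over $\Bbbk$ by elements $\pi_s$ $(s\in S)$ subject to $\pi_s^2=\pi_s$ and the braid relations.
It has the basis $\{\pi_w\mid w\in W\}$ and the automorphism $\theta:\pi_s\mapsto1-\pi_s$.
Let $H_J$ be the subalgebra generated by the $\pi_s$ with $s\in J$.

On the one-dimensional module $\bfF_K$, the generator $\pi_s$ acts as $1$ if $s\in K$ and as $0$ otherwise.
These are all the simple modules~\cite{Norton}.
We use the same symbol for the corresponding right module, so that $\beta_{k,K}(M)=\dim\Tor_k^H(\bfF_K,M)$.
Let $\bfP_K=H\varepsilon_K$ be the projective cover of $\bfF_K$, with $\varepsilon_K$ a primitive idempotent, and let $\bfI_K$ be its injective hull.
In type $A$, our $\bfP_K$ is the module $\bfP_\alpha$ of~\cite{CKNO} with $\mathrm{set}(\alpha)=S\setminus K$.
The modules $\bfF_S$ and $\bfF_\emptyset$ are projective and injective, because they are spanned by the central idempotents $\pi_{w_0}$ and $\theta(\pi_{w_0})$.

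A subset $C\subseteq W$ is \emph{convex} if $u\le w\le v$ and $u,v\in C$ imply $w\in C$.
Then $\bfM_C$ denotes the subquotient of $H$ with basis $C$ and action
\[
\pi_s\cdot w=\begin{cases}w&\text{if }s\in\Des(w),\\ sw&\text{if }s\notin\Des(w)\text{ and }sw\in C,\\0&\text{otherwise.}\end{cases}
\]
Intervals $C=[u,v]$ give the weak Bruhat interval modules, and $\bfM_{\{c\}}=\bfF_{\Des(c)}$.
For a poset $P$ on $\{1,\ldots,n\}$, the set
\[
\Sigma(P)=\{w\in\SG_n\mid w(i)\le w(j)\text{ whenever }i\preceq_Pj\}
\]
is convex, and $\bfM_{\Sigma(P)}$ is the poset module in the form used in~\cite{KLO}.

As in~\cite{JKLO,BS}, the $\theta$-twist of the dual of $\bfM_C$ is isomorphic to $\bfM_{Cw_0}$, by $w^*\mapsto(-1)^{\ell(w)}ww_0$.
Therefore
\begin{equation}\label{eq:dual}
\dim\Ext^k_H(\bfF_K,\bfM_C)=\beta_{k,S\setminus K}(\bfM_{Cw_0}),
\end{equation}
and each formula below also describes minimal injective resolutions.

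\subsection{Yang--Baxter elements}
For $c,d\in W$, choose a minimal gallery from $c$ to $d$.
Attach $\pi_s$ to an upward step of type $s$ and $1-\pi_s$ to a downward one.
Let $Y(d,c)$ be the product of these elements, with the first step on the right.

\begin{lemma}\label{lem:Y}
The element $Y(d,c)$ does not depend on the gallery.
For fixed $c$, the $Y(d,c)$ form a basis of $H$.
Moreover, $Y(d,b)Y(b,c)$ is $Y(d,c)$ if $b$ is between $c$ and $d$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
In the generic Hecke algebra with $T_s^2=(1-q)T_s+q$, we have $1-q-T_s=-qT_s^{-1}$.
Using $T_s$ and $1-q-T_s$ in place of $\pi_s$ and $1-\pi_s$, the product becomes $(-q)^{|\Inv(c)\setminus\Inv(d)|}T_dT_c^{-1}$.
Setting $q=0$ gives the first assertion.
The second holds because $Y(d,c)$ is $\pm\pi_{dc^{-1}}$ plus shorter terms.

For the third, it suffices to show that $Y(sb,b)Y(b,c)=0$ when the step $b\to sb$ crosses a root of $\Sep(c,b)$.
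In that case some minimal gallery from $c$ to $b$ ends with $sb\to b$, and $\pi_s(1-\pi_s)=0$.
\end{proof}

Call a step \emph{$K$-admissible} if it is upward with type in $K$, or downward with type outside $K$.
Write $c\to_Kd$ if all steps of a minimal gallery from $c$ to $d$ are $K$-admissible.
Then $Y(d,c)$ acts on $\bfF_K$ as $1$ if $c\to_Kd$ and as $0$ otherwise.
In particular, this condition does not depend on the gallery.

\section{The projective cover and the projective presentation of $\bfM_C$}\label{sec:low}

In this section $C$ is convex, and $C^K=\{w\in C\mid\Des(w)\not\subseteq K\}$.

\subsection{The projective cover}
\begin{definition}
An element $u\in C$ is \emph{critical in $C$} if $\Des(w)\subseteq\Des(u)$ for all $w\in C\cap W_{\Des(u)}u$.
\end{definition}

\begin{theorem}\label{thm:cover}
The map $\bigoplus_{u}\bfP_{\Des(u)}\to\bfM_C$, $(h_u)\mapsto\sum_uh_u\cdot u$, where $u$ runs over the critical elements of $C$, is a projective cover.
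\end{theorem}

\begin{proof}
A linear form $f$ on $\bfM_C$ is a homomorphism to $\bfF_K$ if and only if
\[
\text{(i) }f\pi_s=f\text{ for }s\in K,\qquad\text{(ii) }f\pi_t=0\text{ for }t\notin K.
\]
For $w\in C$, the vector $\pi_{w_K}\cdot w$ is the top of $W_Kw$ if that top lies in $C$, and is $0$ otherwise.
Hence the solutions of (i) have as a basis the indicator functions $f_u$ of the sets $C\cap W_Ku$, where $u\in C$ is the top of its coset.
Condition (ii) says that $f$ vanishes on $C^K$.

So $\Hom_H(\bfM_C,\bfF_K)$ has the basis $\{f_u\}$, with $u$ critical and $\Des(u)=K$.
For two such elements, $f_u(\varepsilon_K\cdot u')=\delta_{u,u'}$.
Thus the given map induces an isomorphism on tops.
\end{proof}

\begin{corollary}\label{cor:interval}
For every interval $[u,v]$, the projective cover and the injective hull of $\bfM_{[u,v]}$ are
\[
\bigoplus_{\substack{K\supseteq\Des(u)\\ \max(W_Ku)\le v}}\bfP_K
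\qquad\text{and}\qquad
\bigoplus_{\substack{K\subseteq\Des(v)\\ \min(W_{S\setminus K}v)\ge u}}\bfI_K.
\]
\end{corollary}

\begin{proof}
Let $u'$ be critical with $\Des(u')=K$, and let $w$ be minimal in $[u,v]\cap W_Ku'$.
If $w\ne u$, then $u\le sw<w$ for some $s\in\Des(w)\subseteq K$, contrary to minimality.
So $u'=\max(W_Ku)$ and $\Des(u)\subseteq K$.

Conversely, suppose that $\Des(u)\subseteq K$ and $\max(W_Ku)\le v$.
Every element of $[u,v]\cap W_Ku$ is reached from $u$ by upward steps with types in $K$.
Such a step $w\to sw$ creates no descent $t\ne s$: if $s,t\in\Des(sw)$, then $sw$ is the top of its $W_{\{s,t\}}$-coset, so $t\in\Des(w)$.
Hence $\max(W_Ku)$ is critical with descent set $K$.
The hull follows from~\eqref{eq:dual}.
\end{proof}

For $u=w_I$ the cover is the sum of the $\bfP_K$ with $I\subseteq K\subseteq\Des(v^{-1})$, in agreement with~\cite{CKNO,BS}.
In general the sets $K$ need not form a Boolean interval.
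For instance, the cover of $\bfM_{[3142,4231]}$ is $\bfP_{\{2\}}\oplus\bfP_{\{1,2\}}\oplus\bfP_{\{2,3\}}$.

\subsection{The second term}
Let $\mathcal G(C,K)$ be the graph on $C^K\cup\{0\}$ in which
\[
\pi_{w_{\{s,t\}}}\cdot w\quad\text{is joined to}\quad\pi_{sw_{\{s,t\}}}\cdot w
\qquad(w\in C,\ s\in K,\ t\notin K).
\]
Both vectors are fixed by $\pi_t$, so they are vertices.

\begin{theorem}\label{thm:ext1}
Let $\kappa$ be the number of components of $\mathcal G(C,K)$ that do not contain $0$.
Let $\nu$ be the number of cosets $W_Kw$ that meet $C^K$ and have their top in $C$.
Then $\beta_{1,K}(\bfM_C)=\kappa-\nu$.
\end{theorem}

\begin{proof}
An extension of $\bfM_C$ by $\bfF_K$ splits over $H_K$ and over $H_{S\setminus K}$, since $\bfF_K$ is injective over both.
Write it as $\bfM_C\oplus\Bbbk$ over $H_K$, and write an $H_{S\setminus K}$-linear retraction onto $\Bbbk$ as $(v,a)\mapsto a-h(v)$.
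Then
\[
\pi_s(v,a)=(\pi_sv,a)\quad(s\in K),\qquad\pi_t(v,a)=(\pi_tv,h(\pi_tv))\quad(t\notin K).
\]
Only the values of $h$ on $C^K$ occur here.

For any $h$, these formulas define actions of $H_K$ and of $H_{S\setminus K}$.
The braid relation between $s\in K$ and $t\notin K$ holds exactly when $h\pi_{w_{\{s,t\}}}=h\pi_{sw_{\{s,t\}}}$.
So $\Ext^1_H(\bfM_C,\bfF_K)$ is a quotient of the $\kappa$-dimensional space of functions on $C^K\cup\{0\}$ that vanish at $0$ and are constant on components.

The extension splits if and only if some map $(v,a)\mapsto a-f(v)$ is $H$-linear.
This means that $f$ satisfies (i) in the proof of Theorem~\ref{thm:cover} and agrees with $h$ on $C^K$.
The restrictions to $C^K$ of the solutions of (i) form a space of dimension $\nu$.
\end{proof}

\subsection{The modules $\bfS^\sigma_{\alpha,E}$}
Here $W=\SG_n$ and $\Bbbk=\mathbb C$.
For a generalized composition $\bal$, the projective module $\bbfP_\bal$ has the standard ribbon tableaux $T$ of shape $\bal$ as a basis.
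The generator $\pi_i$ fixes $T$ if $i$ is strictly above $i+1$, kills $T$ if they share a row, and exchanges them otherwise.
By~\cite[Lemma 5.7 and Theorem 5.11]{CKNO}, there is a projective cover $\eta:\bbfP_{\bal_E}\to\bfS^\sigma_{\alpha,E}$ whose kernel is spanned by an explicit set $\Theta_{\alpha,E}$ of tableaux.

Identify $T$ with the permutation obtained by reading the columns from left to right, each from bottom to top.
Then $\Des(T)$ is the set of $i$ strictly above $i+1$.
The tableaux of shape $\bal_E$ are the permutations whose right descent set lies between two fixed sets.
They form an interval~\cite[Theorem 6.2]{BW}, and $\bbfP_{\bal_E}$ is its module.

\begin{corollary}\label{cor:S}
The minimal projective presentation of $\bfS^\sigma_{\alpha,E}$ is
\[
\bigoplus_{T\text{ critical in }\Theta_{\alpha,E}}\bfP_{\Des(T)}
\xrightarrow{\ (h_T)\mapsto\sum h_T\cdot T\ }\bbfP_{\bal_E}\xrightarrow{\ \eta\ }\bfS^\sigma_{\alpha,E}\longrightarrow0.
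\]
Moreover, $\beta_{2,K}(\bfS^\sigma_{\alpha,E})$ is the number $\kappa-\nu$ of Theorem~\ref{thm:ext1} for $C=\Theta_{\alpha,E}$.
\end{corollary}

\begin{proof}
Since $\Theta_{\alpha,E}$ spans a submodule, it is an upper set of the interval.
So it is convex and $\ker\eta=\bfM_{\Theta_{\alpha,E}}$.
Now apply Theorems~\ref{thm:cover} and~\ref{thm:ext1}.
\end{proof}

\begin{example}
Consider the module $\bfS^{231}_{(2,2,1),E}$ of~\cite[Figure 1]{CKNO}.
Its basis is $\{12435,21435,31425\}$ and its cover is $\bfP_{\{3\}}\oplus\bfP_{\{1,3\}}$.
Of the $22$ tableaux in $\Theta_{\alpha,E}$, the critical ones are
\[
13425,\quad12534,\quad32415,\quad21534,\quad41325,\quad13524,\quad32514.
\]
So the next term is
\[
\bfP_{\{2\}}\oplus\bfP_{\{4\}}\oplus\bfP_{\{1,2\}}\oplus\bfP_{\{1,4\}}\oplus\bfP_{\{2,3\}}\oplus\bfP_{\{2,4\}}\oplus\bfP_{\{1,2,4\}}.
\]
\end{example}

\section{A free resolution of $\bfM_C$}\label{sec:res}

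The constructions of this section make sense, and the proofs are valid, over $\Z$ as well as over $\Bbbk$.

\subsection{Cells}
A \emph{cell} is a pair $x=(c,m)\in W\times\N^S$, and its degree is $|x|=\sum_sm_s$.
Let $e_J\in\N^S$ be the indicator vector of $J$, and write $e_s=e_{\{s\}}$.
With $\Gamma_i=\{s\mid m_s\ge i\}$, set
\begin{gather*}
c(x)=c,\qquad d(x)=w_{\Gamma_1}w_{\Gamma_2}w_{\Gamma_3}\cdots c,\\
\mu_x(\gamma)=\min\{m_s\mid s\in\supp(c\gamma)\}\qquad(\gamma\in\Phi^+).
\end{gather*}
Join $c,\ w_{\Gamma_1}c,\ w_{\Gamma_1}w_{\Gamma_2}c,\ldots$ by minimal galleries.
The $i$th of these crosses the roots with $\mu_x(\gamma)\ge i$, so the whole gallery crosses each $\gamma$ exactly $\mu_x(\gamma)$ times.
In particular, $\Sep(c(x),d(x))$ consists of the roots with $\mu_x(\gamma)$ odd.

Write $y\prec x$ if $|y|=|x|-1$, $\mu_y\le\mu_x$, and $\mu_y(\gamma)<\mu_x(\gamma)$ for all $\gamma\in\Sep(c(x),c(y))$.
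When $c(y)=c(x)$, this means $y=(c,m-e_s)$ for some $s$.

The signs come from geometry.
For $N$ large, classify the points $(v_1,\ldots,v_N)\in V^N$ by recording, for each $\gamma\in\Phi^+$, the number of leading zeros in $(\langle\gamma,v_i\rangle)_i$ and the sign of the first nonzero term.
The classes are relatively open polyhedral cones, and they cut out a regular CW decomposition of the unit sphere~\cite{BZ}.
The class with the numbers $\mu_x$ and the signs of the chamber $c$ is
\[
Z_x=\{v\mid\langle c^{-1}\gamma_s,v_i\rangle=0\text{ for }i\le m_s,\ \ \langle c^{-1}\gamma_s,v_{m_s+1}\rangle>0\ \ (s\in S)\}.
\]
It has codimension $|x|$, and $y\prec x$ says that $Z_x$ is a boundary class of $Z_y$ of codimension one.

Fix a total order on $S$, and orient the normal space of $Z_x$ by the displayed equations, ordered first by $s$ and then by $i$.
We obtain incidence numbers $[x:y]=\pm1$, independent of $N$, such that
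\begin{equation}\label{eq:signs}
\sum_{y\,:\,z\prec y\prec x}[x:y][y:z]=0.
\end{equation}
For fixed $c$, these are the usual signs in a tensor product of complexes indexed by $S$.
Other orientations only change basis vectors by signs.

\begin{lemma}\label{lem:key}
If $y\prec x$, then $\mu_x-\mu_y$ is the sum of the indicator functions of $\Sep(c(x),c(y))$ and $\Sep(d(x),d(y))$.
\end{lemma}

\begin{proof}
The roots with $\mu_x\ge i$ are the positive roots in a subspace $L_i(x)$ of dimension $|\Gamma_i|$, which they span.
We have $L_i(y)\subseteq L_i(x)$ and $\sum_{i\ge1}\dim L_i(x)=|x|$.
So $L_i(y)\ne L_i(x)$ for only one $i$, and $\mu_x-\mu_y$ takes values in $\{0,1\}$.
By parity, a root with value $1$ lies in exactly one of the two sets.
A root with value $0$ is not in the first set, and hence not in the second.
\end{proof}

\subsection{The resolution}
For convex $C$, let $Q_k(C)$ be the free left $H$-module on the symbols $[x]$ with $|x|=k$ and $c(x)\in C$.
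Define
\[
\partial[x]=\sum_{\substack{y\prec x\\ c(x)\le c(y)\in C}}[x:y]\;Y(d(x),d(y))\,[y].
\]

\begin{theorem}\label{thm:res}
With the augmentation $[c,0]\mapsto c$, $Q_\bullet(C)$ is a free resolution of $\bfM_C$.
\end{theorem}

The main point is the case of a single element.

\begin{lemma}\label{lem:strand}
The sequence $Q_\bullet(\{c\})$ is a direct sum, as a module over the ground ring, of the span of $[c,0]$ and of $\partial$-stable pieces of the form $A\oplus B$, where $\partial B\subseteq B$ and the component $A\to B$ of $\partial$ is bijective.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:Y}, the elements $Y(b,d(x))[x]$, with $b\in W$ and $x=(c,m)$, form a basis.
Give such an element the multidegree $g=\mu_x+\mathbf 1_{\Sep(b,d(x))}$.
By Lemmas~\ref{lem:Y} and~\ref{lem:key}, its boundary is the sum of the terms $\pm Y(b,d(y))[y]$, $y=(c,m-e_s)$, that have the same multidegree.

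Reindex the positive roots by $\gamma\mapsto\pm c\gamma$.
Then $\mu_x(\gamma)$ becomes $m_\gamma:=\min\{m_s\mid s\in\supp(\gamma)\}$, and $g(\gamma)$ is odd exactly when $\gamma\in\Inv(bc^{-1})$.
Thus $g$ determines $b$.
If $g$ occurs, the basis elements of multidegree $g$ correspond to
\[
\mathcal M_g=\{m\in\N^S\mid g(\gamma)-m_\gamma\in\{0,1\}\text{ for all }\gamma\}.
\]
For $g=0$ we get only $[c,0]$.

Suppose that $i=\max g\ge1$, and let $R=\{\gamma\mid g(\gamma)=i\}$.
Take one $m\in\mathcal M_g$ and put $J=\{s\mid m_s\ge i-1\}$.
Then $R\subseteq\Phi_J^+$, and $g$ takes only the values $i-1$ and $i$ on $\Phi_J^+$.
By parity, $R=\Phi_J^+\cap\Inv(w)$ for $w=bc^{-1}$ or $w=w_0bc^{-1}$.
It follows that $R$ contains a simple root $\gamma_s$.
It also follows that $R$ contains $\gamma$ whenever it contains all simple roots in the support of $\gamma$.

Every $m\in\mathcal M_g$ has $m_s\in\{i-1,i\}$.
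We claim that switching $m_s$ between these two values preserves $\mathcal M_g$.
Indeed, the switch changes $m_\gamma$ only if $s\in\supp(\gamma)$ and all other $t\in\supp(\gamma)$ have $m_t=i$.
Then all simple roots in the support of $\gamma$ lie in $R$.
So $g(\gamma)=i$, and both values $i-1$ and $i$ are allowed for $m_\gamma$.
Take for $A$ the part with $m_s=i$ and for $B$ the part with $m_s=i-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:res}]
We first check that $\partial^2=0$.
Let $z\prec y\prec x$ with $c(x),c(z)\in C$.
By convexity and Lemma~\ref{lem:Y}, the cell $y$ contributes to the coefficient of $[z]$ in $\partial^2[x]$ exactly when
\begin{itemize}
\item $c(x)\le c(z)$, and
\item $c(y)$ is between $c(x)$ and $c(z)$, and $d(y)$ is between $d(x)$ and $d(z)$.
\end{itemize}
The contribution is then $[x:y][y:z]\,Y(d(x),d(z))$.
By Lemma~\ref{lem:key} and the triangle inequality, the second condition is equivalent to
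\[
\sum_\gamma(\mu_x(\gamma)-\mu_z(\gamma))=|\Sep(c(x),c(z))|+|\Sep(d(x),d(z))|.
\]
This does not involve $y$, so~\eqref{eq:signs} gives $\partial^2=0$.

Next, $\partial[c,e_s]=\pm(Y(sc,c)[c,0]-\delta\,[sc,0])$, where $\delta=1$ if $c<sc\in C$ and $\delta=0$ otherwise.
Since $Y(sc,c)\cdot c=\delta\,sc$ in $\bfM_C$, the augmentation kills boundaries.

Finally, a linear extension of $C$ filters $Q_\bullet(C)$ with quotients $Q_\bullet(\{c\})$.
By Lemma~\ref{lem:strand}, each quotient has homology of rank one, concentrated in degree $0$.
So $Q_\bullet(C)$ is exact in positive degrees, and its $H_0$ is free of rank $|C|$.
As $H_0$ maps onto $\bfM_C$, the two are isomorphic.
\end{proof}

\begin{definition}
Let $\calF(C,K)$ be the complex of free abelian groups on the cells $x$ with $c(x)\in C$, with differential
\[
\partial x=\sum[x:y]\,y,
\]
the sum being over all $y\prec x$ such that $c(x)\le c(y)\in C$ and $d(y)\to_Kd(x)$.
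\end{definition}

Applying $\bfF_K\otimes_H-$ to $Q_\bullet(C)$ gives the following.

\begin{corollary}\label{cor:betti}
For all convex $C$, all $K\subseteq S$ and all $k\ge0$,
\[
\beta_{k,K}(\bfM_C)=\dim H_k(\calF(C,K)\otimes\Bbbk).
\]
\end{corollary}

\subsection{A grading and a filtration}
Choose $\lambda\in V$ with $s\lambda=\lambda-\gamma_s$ for $s\in K$ and $s\lambda=\lambda+\gamma_s$ for $s\notin K$.
A step $w\to sw$ crossing $\gamma$ satisfies
\begin{equation}\label{eq:step}
(sw)^{-1}\lambda-w^{-1}\lambda=\begin{cases}-\gamma&\text{if the step is $K$-admissible},\\ \phantom{-}\gamma&\text{otherwise.}\end{cases}
\end{equation}
Define the \emph{weight} of a cell by
\[
\wt(x)=\sum_{\gamma\in\Phi^+}\mu_x(\gamma)\gamma+\sum_{\gamma\in\Inv(c(x))}\gamma+d(x)^{-1}\lambda.
\]
By Lemma~\ref{lem:key} and~\eqref{eq:step}, the differential of $\calF(C,K)$ preserves weights.
Since each weight has finitely many cells, $\calF(C,K)$ is a direct sum of finite complexes.

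The \emph{coset} of $x=(c,m)$ is $W_Jc$, where $J=\supp(m)=\Gamma_1$.
If $y\prec x$, the coset of $y$ is contained in that of $x$.
So $\calF(C,K)$ is filtered by $|\supp(m)|$, and the associated graded complex is a direct sum of complexes $\calF^G$ indexed by the cosets $G$.
Put
\[
K^J=w_J(J\setminus K)w_J\subseteq J.
\]

\begin{lemma}\label{lem:gr}
Let $G=W_Jb$ have bottom $b$, and let $C_G=\{u\in W_J\mid ub\in C\}$.
Then $\calF^G$ is isomorphic to the complex $\calF(C_G,K^J)$ for $W_J$, with degrees raised by $|J|$.
\end{lemma}

\begin{proof}
Send $x=(ub,m)$ to $x'=(u,m-e_J)$.
The cone $Z_x$ is the product of $Z_{x'}$ with a cone depending only on $G$.
So the relation $\prec$ is preserved, and so are the incidence numbers after a choice of orientations.
We have $d(x)=w_Jd(x')b$.
Left multiplication by $w_J$ conjugates the types of steps in $W_J$ and exchanges upward and downward steps.
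It therefore turns $K^J$-admissible steps into $K$-admissible ones, and conversely.
\end{proof}

\section{The minimal projective resolution of a simple module}\label{sec:simple}

For $I,K\subseteq S$, let
\[
p_S(I,K)=\sum_{k\ge0}\dim\Ext^k_H(\bfF_I,\bfF_K)\,z^k.
\]
For a graph $\mathsf G$, let $\Delta(\mathsf G)$ be the simplicial complex of its independent sets, and put $h(\mathsf G)=\sum_j\dim\widetilde H_{j-1}(\Delta(\mathsf G))z^j$.
For forests, $h$ is computed by the following rules~\cite{EH}.
\begin{enumerate}[label={\rm(\roman*)}]
\item $h(\mathsf G)=1$ if $\mathsf G$ has no vertices, and $h(\mathsf G)=0$ if it has an isolated vertex.
\item If $v$ is adjacent to a leaf, then $h(\mathsf G)=z\,h(\mathsf G')$, where $\mathsf G'$ is obtained by deleting $v$ and all its neighbors.
\end{enumerate}
In particular, $h(\mathsf G)$ is $0$ or a power of $z$.

\begin{definition}
Fix $I$ and $K$.
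A connected set $D\subseteq S$ is \emph{mixed} if neither $I\cap D$ nor $K\cap D$ equals $\emptyset$ or $D$.
Let $\mathcal N$ be the family of all $N\subseteq S$ whose components are mixed, including $N=\emptyset$.
For $N\in\mathcal N$, the forest $\mathsf G_N$ has as vertices the elements of $I\mathbin{\triangle}K$ that are neither in $N$ nor adjacent to $N$.
Its edges are the edges of the Coxeter graph that join $I\setminus K$ to $K\setminus I$.
\end{definition}

\begin{theorem}\label{thm:simple}
For all $I,K\subseteq S$,
\begin{equation}\label{eq:rec}
p_S(I,K)=\sum_{N\in\mathcal N}z^{|N|}\,h(\mathsf G_N)\prod_Dp_D(I\cap D,K^D),
\end{equation}
where $D$ runs over the components of $N$.
\end{theorem}

This recursion determines all the series.
The right side involves only proper subsets $D$, unless $S$ is connected and mixed.
In that case let $q(I,K)$ be the sum over $N\ne S$.
Since $(K^S)^S=K$, applying~\eqref{eq:rec} twice gives
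\begin{equation}\label{eq:solve}
p_S(I,K)=\frac{q(I,K)+z^{|S|}q(I,K^S)}{1-z^{2|S|}}.
\end{equation}
Thus $p_S(I,K)$ is rational and does not depend on $\Bbbk$.

For the proof, choose $c$ with $\Des(c)=I$.
We use the spectral sequence of $\calF(\{c\},K)\otimes\Bbbk$, filtered by $|\supp(m)|$.
Its first page is $\bigoplus_JE^1_J$, where $E_J^1$ is the homology of $\calF^{W_Jc}\otimes\Bbbk$.

\begin{lemma}\label{lem:indep}
From the first page on, this spectral sequence and its summands $E^1_J$ do not depend on the choice of $c$, up to isomorphism.
\end{lemma}

\begin{proof}
Let $Q^c_J$ be the $H_J$-span of the $[c,m]$ with $\supp(m)\subseteq J$.
By Theorem~\ref{thm:res} for $W_J$, it is a free resolution of the restriction of $\bfF_I$ to $H_J$.
Let $c'$ be another choice.
By induction on $\sum m_s$, the exactness of the complexes $Q^{c'}_J$ yields a chain map $Q^c_S\to Q^{c'}_S$ that sends $[c,0]$ to $[c',0]$ and each $[c,m]$ into $Q^{c'}_{\supp(m)}$.

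For every $J$, this map restricts to a comparison map $Q^c_J\to Q^{c'}_J$ of resolutions.
So it is a quasi-isomorphism after applying $\bfF_K\otimes_{H_J}-$.
The resulting complexes are filtered by the pieces belonging to the subsets of $J$.
By induction on $J$, we get an isomorphism on each $E^1_J$.
\end{proof}

\begin{lemma}\label{lem:E1}
We have $E^1_J=0$ unless $J=N\sqcup J'$ with $N\in\mathcal N$ and $J'$ independent in $\mathsf G_N$.
In that case $E^1_J=E^1_N\otimes e_{J'}$, and it is represented by cycles whose cells have $m_s=1$ for all $s\in J'$.
The Poincar\'e series of $E_N^1$ is $z^{|N|}\prod_Dp_D(I\cap D,K^D)$.
\end{lemma}

\begin{proof}
Whether $(c,m-e_s)$ occurs in $\partial(c,m)$ depends only on the restriction of $m$ to the component of $\supp(m)$ containing $s$.
Hence $\calF^{W_Jc}$ is the tensor product of the complexes $\calF^{W_Dc}$ over the components $D$ of $J$.
By Lemma~\ref{lem:gr} and Corollary~\ref{cor:betti}, the factor for $D$ has Poincar\'e series $z^{|D|}p_D(I\cap D,K^D)$.

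If $D$ is not mixed, one of the two simple $H_D$-modules involved is projective and injective.
Then the factor has homology only if $I\cap D=K^D$, that is, only if $D\subseteq I\setminus K$ or $D\subseteq K\setminus I$.
In that case its homology is spanned by the cell with $m=e_D$.
\end{proof}

\begin{lemma}\label{lem:N}
The spectral sequence is a direct sum of spectral sequences indexed by $N\in\mathcal N$, with $E^1_{N\sqcup J'}$ belonging to the summand $N$.
\end{lemma}

\begin{proof}
Take $c=w_I$.
For $s\notin I$, let $f_s(v)$ be the coefficient of $\gamma_s$ in $v\in V$.
Since $c\in W_I$, a positive root $\gamma$ has $f_s(\gamma)>0$ exactly when $s\in\supp(c\gamma)$.
No such root lies in $\Inv(c)=\Phi_I^+$.

Put $\delta(x)=\wt(x)-\wt(c,0)$.
The differential preserves $\delta$, so the set
\[
A(x)=\{s\notin I\mid f_s(\delta(x))>0\}
\]
grades the filtered complex.
Consider any gallery from $c$ to $d(x)$ that crosses each $\gamma$ exactly $\mu_x(\gamma)$ times.
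By~\eqref{eq:step}, $\delta(x)$ is twice the sum of the roots crossed by its steps that are not $K$-admissible.

Let $x=(c,m)$ have support $J=N\sqcup J'$ as in Lemma~\ref{lem:E1}, with $m=1$ on $J'$.
We claim that $A(x)=N\setminus I$.
Let $s\notin I$.
If $s\notin J$, then no root with $f_s>0$ is crossed, so $s\notin A(x)$.
Otherwise let $D$ be the component of $J$ containing $s$, and let the gallery begin by passing through
\[
c,\quad w_{D\setminus\{s\}}c,\quad w_Dc,\quad w_Jc.
\]
Its second segment crosses the roots with $s\in\supp(c\gamma)\subseteq D$, and all its steps are upward.
Their types form a reduced word for $w_Dw_{D\setminus\{s\}}$.
This element inverts a root with support $D$, so every element of $D$ occurs as a type.

{\it Case 1: $D$ is mixed.}
Then $D\not\subseteq K$, so some step of the second segment is not $K$-admissible.
Hence $s\in A(x)$.

{\it Case 2: $D\subseteq J'$.}
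Then $D\subseteq K\setminus I$, so the second segment is $K$-admissible.
Since $m_s=1$, no other step crosses a root with $f_s>0$.
Hence $s\notin A(x)$.

This proves the claim.
So the spectral sequence has a grading in which $E^1_{N\sqcup J'}$ has degree $N\setminus I$.

Now take $c'=w_{S\setminus I}w_0$, which also has descent set $I$.
Right multiplication by $w_0$ preserves the types of steps and exchanges upward and downward steps.
It identifies $\calF(\{c'\},K)$ with $\calF(\{w_{S\setminus I}\},S\setminus K)$.
Mixedness is unchanged when $I$ and $K$ are both complemented.
So the argument above, together with Lemma~\ref{lem:indep}, gives a second grading in which $E^1_{N\sqcup J'}$ has degree $N\cap I$.

The two degrees together determine $N$.
By induction on $r$, the $r$th page decomposes according to $N$, and its differential respects this decomposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
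By Lemma~\ref{lem:N} we may fix $N$.
The first differential then only removes elements $s$ of $J'$.
Let $x=(c,m)$ be a cell as in Lemma~\ref{lem:E1}, let $y=(c,m-e_s)$, and let $D$ be the component of $J'$ containing $s$.
A minimal gallery from $d(y)$ to $d(x)$ has types in $D$ and crosses each of its roots away from $c$.

If $D\subseteq K\setminus I$, then $c$ is the bottom of $W_Dc$, and all these steps are upward.
If $D\subseteq I\setminus K$, then $c$ is the top of $W_Dc$, and all of them are downward.
In both cases $d(y)\to_Kd(x)$.

Hence the summand $N$ of the first page is the tensor product of $E^1_N$ with the augmented chain complex of $\Delta(\mathsf G_N)$.
Since $h(\mathsf G_N)$ is $0$ or a power of $z$, this summand of the second page lies in a single filtration degree.
So all later differentials vanish, and~\eqref{eq:rec} follows from Lemma~\ref{lem:E1}.
\end{proof}

\begin{example}
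For $\SG_3$, we get $p(\{1\},\{1\})=1/(1-z^2)$ and $p(\{1\},\{2\})=z/(1-z^2)$.
For $\SG_4$ and $I=K=\{1\}$, the sets $N=\emptyset$ and $N=\{1,2\}$ give $q(I,K)=1/(1-z^2)$.
Here $K^S=\{1,2\}$ and $q(I,K^S)=0$, so
\[
p_S(\{1\},\{1\})=\frac1{(1-z^2)(1-z^6)}.
\]
In general, the coefficient of $z$ in~\eqref{eq:rec} is $1$ if $\mathsf G_\emptyset$ is a complete bipartite graph with both sides nonempty, and is $0$ otherwise.
This recovers the description of $\Ext^1$ in~\cite{Fayers}.
\end{example}

\begin{corollary}
Let $S$ be connected and $\emptyset\ne I\ne S$.
Then $\sum_Kp_S(I,K)$ has a pole of order exactly $|S|-1$ at $z=1$.
Thus every nonprojective simple $H_n(0)$-module has complexity $n-2$.
\end{corollary}

\begin{proof}
Only nonempty proper subsets $K$ contribute, and $K\mapsto K^S$ permutes them.
By~\eqref{eq:solve}, the sum equals $\sum_Kq(I,K)/(1-z^{|S|})$.
If $|S|=2$, then $\sum_Kq(I,K)=1+z$.

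Let $|S|\ge3$.
By induction, each $N\ne S$ contributes to $\sum_Kq(I,K)$ a pole of order at most $|S|-2$.
This order is attained when $N$ is the complement of a leaf, chosen so that $\emptyset\ne I\cap N\ne N$.
There is no cancellation, because all coefficients are nonnegative.
\end{proof}

\section{Poset modules and the homology of simplicial complexes}\label{sec:univ}

The purpose of this section is to show that Theorem~\ref{thm:simple} has no field-independent extension to poset modules.

\begin{theorem}\label{thm:univ}
Let $\Delta$ be a simplicial complex with $p\ge1$ vertices and $q$ facets.
There are a poset $P$ on $\{1,\ldots,p+q+2\}$ and a subset $K\subseteq S$ such that $\widetilde H_{k-3}(\Delta;\Z)$ is a direct summand of $H_k(\calF(\Sigma(P),K))$ for all $k\ge1$.
\end{theorem}

\begin{proof}
Let $n=p+q+2$.
Label the facets of $\Delta$ by $B=\{1,\ldots,q\}$ and its vertices by $A=\{q+3,\ldots,n\}$.
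The relations of $P$ are $a\prec_Pb$ whenever the vertex $a$ is not in the facet $b$.
Put $K=S\setminus\{s_p,s_{p+2}\}$.

Write $w\in\SG_n$ as the word $w^{-1}(1)\cdots w^{-1}(n)$, so that $\Sigma(P)$ is the set of linear extensions of $P$.
A coset $G=W_Jw$ is then an ordered set partition.
Its bottom $b_G$ lists each block increasingly, and its top $u_G$ lists each block decreasingly.
The coset $R=W_Kw_0$ consists of the words that list first $A$, then $\{q+1,q+2\}$, and then $B$.

{\it Step 1: passing to the complement.}
The set $\Sigma(P)$ is an upper set; let $X$ be its complement.
Then $\calF(X,K)=\calF(W,K)/\calF(\Sigma(P),K)$.
Since $\bfM_W=H$ is free, $\calF(W,K)$ is exact in positive degrees.
Hence
\[
H_k(\calF(\Sigma(P),K))\cong H_{k+1}(\calF(X,K))\qquad(k\ge1).
\]

{\it Step 2: a subcomplex.}
For $G=W_Jb_G$, put $x_G=(b_G,e_J)$, so that $d(x_G)=u_G$.
The cells $y\prec x_G$ are the $x_{G'}$ with $G'\subset G$ of rank $|J|-1$.
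For these we have $b_G\le b_{G'}$ and $u_{G'}\le u_G$.
So in $\calF(X,K)$,
\begin{equation}\label{eq:perm}
\partial x_G=\sum[x_G:x_{G'}]\,x_{G'},\quad\text{over }G'\text{ with }b_{G'}\in X\text{ and }u_{G'}\in W_Ku_G.
\end{equation}
Thus the $x_G$ with $b_G\in X$ and $u_G\in R$ span a subcomplex $\mathcal B$.

Suppose that $u_G\in R$.
Then $b_G\in X$ exactly when some block of $G$ contains a related pair $a\prec_Pb$.
Such a block has the form $A'\cup\{q+1,q+2\}\cup B'$ with $A'\subseteq A$ and $B'\subseteq B$.
The blocks before it partition $A\setminus A'$, and those after it partition $B\setminus B'$.

{\it Step 3: the subcomplex splits off.}
Filter $\calF(X,K)$ by $|\supp(m)|$.
The $j$th graded piece lives in degrees at least $j$.
So there is an edge map from $\calF(X,K)$ to the complex $\mathcal E$ whose $j$th term is the $j$th homology of the $j$th graded piece.

By Lemma~\ref{lem:gr}, the coset $G$ contributes $\bfF_{K^J}\otimes_{H_J}\bfM_{X_G}$ to $\mathcal E$, taken over $\Z$.
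Here $\bfM_{X_G}$ is the quotient of $H_J$ by the span of the $\pi_u$ with $u\notin X_G$.
The contribution is therefore $\Z$, generated by the class of $x_G$, if $w_{K^J}b_G\in X$, and is $0$ otherwise.
By~\eqref{eq:perm}, $\mathcal E$ is a direct sum of complexes indexed by the cosets $W_Ku_G$.
Let $\mathcal E_R$ be the summand for $R$.

Let $x_G\in\mathcal B$.
The word $w_{K^J}b_G$ arises from $b_G$ by exchanging $\max B'$ with $q+1$, and $q+2$ with $\min A'$.
All of $B'$ still precedes all of $A'$, so $w_{K^J}b_G\in X$.
Conversely, $w_{K^J}b_G\in X$ implies $b_G\in X$, since $X$ is a lower set.
Hence the composite $\mathcal B\to\calF(X,K)\to\mathcal E_R$ is an isomorphism.

{\it Step 4: the homology of $\mathcal B$.}
By Step 2, the basis of $\mathcal B$ is indexed by pairs of ordered set partitions of $A$ and of $B$.
The condition on a pair is that the last block $A'$ of the first is not contained in $\bigcap B'$, where $B'$ is the first block of the second.

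Pairs of ordered set partitions are the faces of the product $\Pi$ of two permutohedra.
The pairs with $A'\subseteq\bigcap B'$ form a subcomplex $Z$.
The cone of $G$ in the Coxeter fan is the product of the cones of the two partitions, so the incidence numbers of $\mathcal B$ are those of $\Pi$ for suitable orientations.
Thus $\mathcal B$ is the cellular chain complex of $(\Pi,Z)$ with degrees raised by $3$, and
\[
H_{k+1}(\mathcal B)\cong\widetilde H_{k-3}(Z;\Z).
\]

It remains to see that $Z\simeq\Delta$, which is a form of Dowker's theorem~\cite{Dowker}.
We use Quillen's fiber lemma~\cite{Quillen}: a map of posets is a homotopy equivalence if the preimages of all principal lower sets, or of all principal upper sets, are contractible.

Map the faces of $Z$ to the poset $\mathcal P$ of pairs $(A',B')$ of nonempty sets with $A'\subseteq\bigcap B'$.
The ordered partitions of $A$ whose last block lies in $A'$ correspond to the cones that make up the open star-shaped set $\{v\mid\min_{A'}v<\min_{A\setminus A'}v\}$.
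So they form a contractible complex, and the same holds for $B$.
Hence the preimages of principal lower sets are contractible, and $Z\simeq\mathcal P$.

Finally, map $(A',B')\in\mathcal P$ to the face $A'$ of $\Delta$.
The preimage of the faces containing $A'$ is contracted by
\[
(A'',B'')\ge(A',B'')\le(A',\{b\mid A'\subseteq b\}).
\]
So $\mathcal P\simeq\Delta$.
\end{proof}

Apply the theorem to the triangulation of the projective plane with $6$ vertices and $10$ facets.
The universal coefficient theorem gives the following.

\begin{corollary}
There is a poset module $M$ of $H_{18}(0)$ and a set $K$ for which $\beta_{4,K}(M)$ is strictly larger in characteristic $2$ than in characteristic $0$.
\end{corollary}

Two questions remain.

\begin{remark}\hfill
\begin{enumerate}[label={\rm(\roman*)}]
\item The sets $\Sigma(P)$ in Theorem~\ref{thm:univ} are not intervals in general.
Is the homology of $\calF([u,v],K)$ always torsion-free, and is there a recursion for it that extends~\eqref{eq:rec}?
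\item Theorem~\ref{thm:simple} gives the dimensions of the groups $\Ext^k_H(\bfF_I,\bfF_K)$ but not their products.
It would be interesting to present this Ext algebra by generators and relations, as Benson did for the nilCoxeter algebra.
\end{enumerate}
\end{remark}

\end{document}
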